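\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\Q{{\mathbf{Q}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\T{{\mathbf{T}}}
\newcommand\E{{\mathbf{E}}}
\renewcommand\P{{\mathbf{P}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Random walks with different directions]{Random walks with different directions: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herdade and Vu bounded the return probability of a random walk whose $n$ steps are distinct unit vectors in $\R^d$. Their bounds are $n^{-d/2-d/(d-2)+o(1)}$ for $d\ge4$, $n^{-4+o(1)}$ for $d=3$, and $n^{-\omega(1)}$ for $d=2$. The proof rests on the optimal inverse Littlewood--Offord theorem and on Chang's theorem about factorizations in progressions.

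We prove all three bounds without either result. A volume estimate on a torus takes the place of Freiman's theorem, and two applications of Cramer's rule take the place of elimination theory.
\end{abstract}

\maketitle

\section{Introduction}

P\'olya \cite{Polya} showed that after an even number $n$ of steps, the simple random walk on $\Z^d$ is at its starting point with probability $\Theta(n^{-d/2})$. This walk uses the same $d$ directions over and over. Herdade and Vu \cite{HV} asked what happens when no step may be reused.

For a multiset $V=\{v_1,\dots,v_n\}$ in $\R^d$ and independent uniform signs $\eta_i=\pm1$, write
$$S_{n,V}:=\eta_1v_1+\dots+\eta_nv_n,\qquad \rho(V):=\sup_{x\in\R^d}\P(S_{n,V}=x).$$
Call $V$ \emph{effectively $d$-dimensional} if every hyperplane contains at most $.99n$ of its members. (Any constant below $1$ would do, here and in the proof.)

\begin{theorem}[Herdade--Vu]\label{main1}
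Let $V$ be an effectively $d$-dimensional set of $n$ distinct unit vectors in $\R^d$. Then $\rho(V)$, and in particular $\P(S_{n,V}=0)$, is at most
\begin{itemize}
\item $n^{-\frac d2-\frac d{d-2}+o(1)}$ if $d\ge4$;
\item $n^{-4+o(1)}$ if $d=3$;
\item $n^{-\omega(1)}$ if $d=2$.
\end{itemize}
\end{theorem}

Lattice points on spheres show that the first exponent is best possible \cite{HV}. Herdade and Vu also state a more general version. A multiset is \emph{$(L,M)$-typical} if its vectors have at most $L$ different lengths and none occurs more than $M$ times.

\begin{theorem}[Herdade--Vu]\label{main2}
The same bounds on $\rho(V)$ hold for every effectively $d$-dimensional $(L,M)$-typical multiset $V$ of size $n$ with $L,M=n^{o(1)}$.
\end{theorem}

The argument in \cite{HV} plays two facts against each other. If $\rho(V)$ is large, then many of the $v_i$ lie in a small generalized arithmetic progression. On the other hand, such a progression has few points on any circle. We keep this plan and the count that concludes it. The difficulty lies in the two facts, which \cite{HV} quotes from the literature, and our purpose is to prove what is needed of them directly.

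The first fact is taken from the inverse theorem of Nguyen and Vu \cite{NV}, whose proof goes through a long range version of Freiman's theorem. Earlier inverse theorems are due to Tao and Vu \cite{TV1,TV2}, by a replacement argument for random walks, and to Arak (see \cite{GZ}). We give up some logarithms and ask the progression to contain only $n^{1-\delta}$ of the vectors. The problem then concerns the part of a subtorus that lies in a tiny ball. One volume estimate (Lemma \ref{torus}) bounds both the rank and the size of the progression, and no sumsets appear.

The second fact is deduced in \cite{HV} from a theorem of Chang \cite{Chang}. She uses elimination theory to replace complex generators by algebraic ones of controlled height; see also \cite{KMS}. We show that no replacement is necessary. Once $2r-1$ of the points are in general position, where $r$ is the rank, their $(r-1)$-fold products form a common eigenvector of integer matrices. The eigenvalues are, up to a fixed factor, the ratios of the points to be counted (Lemma \ref{hyperbola}).

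We have not found these two arguments in the literature, but the steps around them are well known. The opening Fourier estimate goes back to Hal\'asz \cite{Halasz}, and the use of H\"older's inequality after it is standard (see \cite{TV1}). Extracting a progression with Minkowski's second theorem is familiar from Ruzsa's work \cite{Ruzsa}. The count of divisors in a number field is classical and is also the endpoint of Chang's argument.

Section \ref{lemmas} proves the lemmas and Section \ref{argument} deduces the theorems. Section \ref{three} comments on the conjectured improvement for $d=3$.

\section{The main lemmas}\label{lemmas}

A \emph{generalized arithmetic progression} (GAP) of rank $r$ with sides $N_1,\dots,N_r\ge1$ is a set
$$Q=\{g_0+x_1g_1+\dots+x_rg_r:\ x_j\in\Z,\ |x_j|\le N_j\}\subset\R^d.$$
Different choices of the $x_j$ may give the same point.

Let $\T^q:=\R^q/\Z^q$, and let $\|\xi\|$ be the Euclidean distance from $\xi$ to $\Z^q$. A subspace $E\subset\R^q$ is \emph{rational} if it is spanned by integer vectors. Its image $\T_E$ in $\T^q$ is then a closed subgroup, whose volume $\det E$ is the covolume of the lattice $E\cap\Z^q$ in $E$. We have $\det E\ge1$, because $(\det E)^2$ is the Gram determinant of independent integer vectors.

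We use three textbook results.
\begin{itemize}
\item Minkowski's second theorem \cite[Chapter VIII]{Cassels}: a rational subspace $E$ of dimension $t$ has a basis of integer vectors $b_1,\dots,b_t$ with $|b_1|\cdots|b_t|=O_t(\det E)$.
\item The number $\tau(a)$ of divisors of a positive integer $a$ is $O_\epsilon(a^\epsilon)$ for every $\epsilon>0$.
\item In the ring of integers of a number field of degree $q$, nonzero ideals factor uniquely into prime ideals, and a rational prime has at most $q$ prime factors, counted with multiplicity.
\end{itemize}

\subsection{Finding a progression}

It matters that the constant in our first lemma is absolute.

\begin{lemma}\label{torus}
Let $W\ne\{0\}$ be a rational subspace of $\R^q$, let $\xi$ be uniform on $\T_W$, and let $\lambda>0$. There is a rational subspace $E\supset W$, of dimension $t$ say, such that
$$\P(\|\xi\|\le\lambda)\le\frac{(10\lambda)^t}{\det E}.$$
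\end{lemma}

\begin{proof}
Let $E$ be spanned by $W$ and all integer vectors within distance $\lambda$ of $W$. Among these vectors choose $p_1,\dots,p_\ell$ forming a basis of $E/W$, and write $p_j=w_j+y_j$ with $w_j\in W$ and $|y_j|\le\lambda$. Put $y:=\sum_j s_jy_j\in E$, where the $s_j$ are uniform on $[-\frac12,\frac12]$ and independent of each other and of $\xi$.

The point $\xi+y$ is uniform on $\T_E$. Indeed, translation by $\sum_j s_jw_j$ does not change the law of $\xi$, so $\xi+y$ has the law of $\xi+\sum_js_jp_j$. This is a sum of independent uniform elements of the subgroups $\T_W,\T_{\R p_1},\dots,\T_{\R p_\ell}$, which generate $\T_E$.

If $\|\xi\|\le\lambda$, then $\xi$ has a representative $w-p$ of length at most $\lambda$, with $w\in W$ and $p\in\Z^q$. By the definition of $E$, this representative lies in $E$. Independently, $|y|\le\sqrt t\,\lambda$ with probability at least $11/12$, since $\E|y|^2\le t\lambda^2/12$. When both events occur, $\xi+y$ lies in the image of the ball of radius $2\sqrt t\,\lambda$ about $0$ in $E$. The unit ball of $\R^t$ has volume at most $(2\pi e/t)^{t/2}$, so our ball has volume at most $(9\lambda)^t$. Hence $\frac{11}{12}\P(\|\xi\|\le\lambda)\le(9\lambda)^t/\det E$.
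\end{proof}

\begin{lemma}\label{inverse}
Fix $d\ge1$, $C>0$ and $0<\delta<1$. Let $V$ be an effectively $d$-dimensional multiset of $n$ vectors in $\R^d$ with $\rho(V)\ge n^{-C}$, where $n$ is large. Then $\Omega(n^{1-\delta})$ members of $V$ lie in a GAP $Q$ of rank $d\le r=O(1)$, with sides $n^C\ge N_1\ge\dots\ge N_r\ge1$ satisfying
\begin{equation}\label{small}
\rho(V)\le\frac{n^{-r/2+o(1)}}{N_1\cdots N_r}.
\end{equation}
\end{lemma}

\begin{proof}
Put $k:=\lfloor n^\delta\rfloor$ and $m:=\lfloor n/(100dk)\rfloor$. After fewer than $n/100$ members are removed, $V$ still spans $\R^d$. So we can greedily pick $km$ disjoint bases of $\R^d$ from $V$. Group them into $k$ blocks of $m$ bases each.

The additive group generated by $V$ is isomorphic to some $\Z^s$; let $a_i\in\Z^s$ correspond to $v_i$. Take $\theta$ uniform on $\T^s$. Fourier inversion, the measure-preserving substitution $2\theta\mapsto\theta$, and the inequality $|\cos\pi x|\le e^{-\|x\|^2}$ give
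$$\rho(V)\le\E\prod_{i=1}^n|\cos(\pi\,\theta\cdot a_i)|\le\E\exp\Big(-\sum_{i=1}^n\|\theta\cdot a_i\|^2\Big).$$
Drop the terms outside the blocks and apply H\"older's inequality to the $k$ blocks. For one of them, with index set $I$, we get
$$\rho(V)\le\E e^{-k\|\xi\|^2},\qquad\text{where }\xi:=(\theta\cdot a_i)_{i\in I}\in\T^I.$$
With $\lambda:=\sqrt{\log(2n^C)/k}$ we have $e^{-k\lambda^2}\le\rho(V)/2$, and so $\P(\|\xi\|\le\lambda)\ge\rho(V)/2$.

The point $\xi$ is uniform on $\T_W$, where $W\subset\R^I$ is the column space of the integer matrix with rows $a_i$, $i\in I$. Lemma \ref{torus} gives a rational subspace $E\supset W$ of dimension $t$ with
$$n^{-C}\le\rho(V)\le 2(10\lambda)^t/\det E.$$
As $\lambda=n^{-\delta/2+o(1)}$ and $\det E\ge1$, this forces $t=O(1)$. By Minkowski's theorem, $E$ has a basis of integer vectors $b_1,\dots,b_t$, with $|b_1|\ge\dots\ge|b_t|\ge1$, such that
\begin{equation}\label{product}
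\rho(V)=O\Big(\prod_{j=1}^t\frac{\lambda}{|b_j|}\Big).
\end{equation}
Each column of our matrix is a real linear combination of the $b_j$, and $v_i$ is a linear function of the row $a_i$. Hence there are $g_1,\dots,g_t\in\R^d$ with
$$v_i=b_1(i)g_1+\dots+b_t(i)g_t\qquad\text{for all }i\in I.$$

Put $N_j:=|b_j|\sqrt{2t/m}$, and let $r$ be the number of $j$ with $N_j\ge1$. For each $j$, at most $m/(2t)$ indices $i$ have $|b_j(i)|>N_j$. So in at least $m/2$ of the $m$ bases of the block, every index $i$ satisfies $|b_j(i)|\le N_j$ for all $j$. For such $i$ the integers $b_j(i)$ with $j>r$ vanish. Thus these bases lie in the GAP $Q$ with $g_0=0$, generators $g_1,\dots,g_r$ and sides $N_1,\dots,N_r$. Since $Q$ contains a basis, $r\ge d$.

In \eqref{product}, the factors with $j>r$ are at most $\lambda\le1$. Each of the others equals $\lambda\sqrt{2t/m}/N_j=n^{-1/2+o(1)}/N_j$, because $km=\Theta(n)$. This proves \eqref{small}, which in turn gives $N_1\le n^C$.
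\end{proof}

\subsection{Points of a progression on a circle}

In this subsection $N\ge2$, and the implied constants and $o(1)$ terms (as $N\to\infty$) depend only on $r$.

\begin{lemma}\label{hyperbola}
Let $\alpha,\beta:\Q^r\to\C$ be $\Q$-linear, and let $X\subset\Z^r\cap[-N,N]^r$ satisfy $\alpha(u)\beta(u)=1$ for all $u\in X$. Then $|\alpha(X)|\le N^{o(1)}$.
\end{lemma}

\begin{proof}
We use induction on $r$; for $r=0$ the set $X$ is empty. Try to choose $u_1,\dots,u_{2r-1}\in X$ in turn, each outside the span of any $r-1$ or fewer of its predecessors. If this fails, $X$ is covered by $O(1)$ proper subspaces. On each of them one coordinate is a linear function of the others, and the induction hypothesis applies after deleting that coordinate. So we may assume that any $r$ of $u_1,\dots,u_{2r-1}$ are independent.

Let $D=N^{O(1)}$ be the product of the absolute values of their $r\times r$ determinants. By Cramer's rule, for each $u\in X$ and each $r$-element set $J\subset\{1,\dots,2r-1\}$, we have $Du=\sum_{j\in J}c_ju_j$ with integers $|c_j|\le N^{O(1)}$. Apply $\alpha$ and $\beta$ to this relation. With $z:=\alpha(u)$ and $z_j:=\alpha(u_j)$, we obtain
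\begin{equation}\label{cramer}
Dz=\sum_{j\in J}c_jz_j,\qquad Dz^{-1}=\sum_{j\in J}c_jz_j^{-1}.
\end{equation}

For $A\subset\{1,\dots,2r-1\}$ put $z_A:=\prod_{j\in A}z_j\ne0$, and let $z,z'\in\alpha(X)$. If $|A|=r-1$, use the first identity in \eqref{cramer} with $J$ the complement of $A$. If $|B|=r$, use the second one, for $z'$, with $J=B$. This gives
$$Dz\cdot z_A=\sum_{j\notin A}c_j\,z_{A\cup\{j\}},\qquad \frac D{z'}\cdot z_B=\sum_{j\in B}c'_j\,z_{B\setminus\{j\}},$$
where the coefficients depend on $A$ and $B$ respectively. Combining the two, we see that $D^2z/z'$ is an eigenvalue, with eigenvector $(z_A)_{|A|=r-1}$, of an integer matrix of order $q:=\binom{2r-1}{r-1}$ with entries of size at most $N^{O(1)}$. So $D^2z/z'$ is an algebraic integer, and all its conjugates have modulus at most some $H=N^{O(1)}$. Moreover, the $\Q$-span of these $z_A$ is nonzero, has dimension at most $q$, and is closed under multiplication by every ratio $z/z'$. Hence the ratios generate a number field $K$ of degree at most $q$.

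It remains to count the numbers $x=D^2z/z_1$ with $z\in\alpha(X)$. Both $x$ and $D^4/x=D^2z_1/z$ are integers of $K$ with conjugates bounded by $H$. So the ideal $(x)$ divides $(D^4)$, which leaves at most $\tau(D^4)^q$ choices for it. Also $H^{-1}\le|\sigma(x)|\le H$ for each embedding $\sigma:K\to\C$. Cut this annulus into $O(\log N)$ cells so that $|\zeta/\zeta'-1|<1$ whenever $\zeta,\zeta'$ share a cell. Suppose that $(x)=(x')$ and that $\sigma(x),\sigma(x')$ share a cell for every $\sigma$. Then $x/x'-1$ is an algebraic integer whose norm has modulus less than $1$, so $x=x'$. Therefore
$$|\alpha(X)|\le\tau(D^4)^q\,O(\log N)^q\le N^{o(1)}.\qedhere$$
\end{proof}

\begin{corollary}\label{circle}
A GAP in $\R^d$ of rank $r$ with sides at most $N$ has at most $N^{o(1)}$ points on any circle.
\end{corollary}

\begin{proof}
Project orthogonally onto the plane of the circle, and identify that plane with $\C$ so that the circle is $|z|=1$. The image of the GAP consists of numbers $\alpha(1,x_1,\dots,x_r)$ with $|x_j|\le N$, for a linear form $\alpha$. Apply Lemma \ref{hyperbola} in dimension $r+1$ with $\beta=\bar\alpha$.
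\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{argument}

The first three subsections prove Theorem \ref{main1} by the count of Herdade and Vu.

\subsection{The case $d\ge4$}

We may assume that $\rho(V)\ge n^{-d-1}$. Fix $0<\delta<1$ and take $Q$ from Lemma \ref{inverse}. Once the coordinates $x_3,\dots,x_r$ are fixed, what remains of $Q$ is a GAP lying in a plane. That plane meets the unit sphere in at most a circle, so by Corollary \ref{circle} this part of $Q$ contains at most $n^{o(1)}$ members of $V$. Since $N_1$ and $N_2$ are the longest sides,
$$n^{1-\delta}\le n^{o(1)}N_3\cdots N_r\le n^{o(1)}(N_1\cdots N_r)^{(r-2)/r}.$$
As $r/(r-2)\le3$, inserting this in \eqref{small} gives
\begin{equation}\label{final}
\rho(V)\le n^{-f(r)+3\delta+o(1)},\qquad\text{where }f(r):=\frac r2+\frac r{r-2}.
\end{equation}
The function $f$ increases on $[4,\infty)$ and $r\ge d$, so $f(r)\ge f(d)$. Since $\delta$ can be taken arbitrarily small, the bound follows.

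\subsection{The case $d=3$}

The derivation of \eqref{final} used only $d\ge3$. Here $f(3)=9/2$, and $f(r)\ge f(4)=4$ for $r\ge4$. Hence $\rho(V)\le n^{-4+o(1)}$.

\subsection{The case $d=2$}

Suppose that $\rho(V)\ge n^{-C}$ for a fixed $C$. Lemma \ref{inverse}, with $\delta=1/2$, places $\Omega(\sqrt n)$ points of the unit circle in a GAP of bounded rank with sides at most $n^C$. For large $n$ this contradicts Corollary \ref{circle}.

\subsection{Proof of Theorem \ref{main2}}

Lemma \ref{inverse} was proved for arbitrary multisets. The members of $V$ in a given plane now lie on at most $L$ circles, possibly of radius zero, and each occurs at most $M$ times. So every count obtained above from Corollary \ref{circle} grows by a factor of at most $LM=n^{o(1)}$, and the three arguments apply as they stand. \qed

\section{The remaining problem in dimension three}\label{three}

Herdade and Vu conjecture that the exponent $4$ for $d=3$ can be raised to $9/2$. They derive this from a conjecture on incidences between points and unit spheres, which they apply to GAPs of rank $4$ and $5$. We do not settle their conjecture, but we note that an observation of theirs on sums of two unit vectors already handles rank $5$.

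Let $V$ be as in Theorem \ref{main1} with $d=3$, take $Q$ as above, and put $V':=V\cap Q$. For $h\ne0$, the unit vectors $v$ for which $v-h$ is also a unit vector lie on a circle. By Corollary \ref{circle}, $h$ is then a difference of two elements of $V'$ in at most $n^{o(1)}$ ways. Therefore
$$n^{2-2\delta-o(1)}\le|V'-V'|\le|Q-Q|=O(N_1\cdots N_r),$$
and \eqref{small} yields $\rho(V)\le n^{-r/2-2+2\delta+o(1)}$. This gives the exponent $9/2$ when $r\ge5$, and \eqref{final} gives it when $r=3$. Only $r=4$ is left. There it would suffice to show that $N_1N_2N_3N_4\ge|V'|^{5/2-o(1)}$.

\end{document}
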